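\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newenvironment{Proof}{\noindent{\bf Proof:}}{\hfill\rule{2mm}{2mm}\par\vspace{2ex}}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathbb{E}}

\title{Level Crossing Probabilities: A Direct Proof for One-dimensional Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Siegmund-Schultze and von Weizs\"acker showed that every random walk on the
real line crosses a fixed level at time $n$ with probability $O(n^{-1/2})$. We
obtain this theorem in full generality by estimating one covariance from below
and from above. Neither symmetrization nor a concentration inequality is
needed, and the constant is explicit. Independently of this we give a short
proof of their inequality $P(|X+Y|\le 1)<2P(|X-Y|\le 1)$ for i.i.d.\ $X,Y$.
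\end{abstract}

\section{Introduction}

A random walk with large steps may jump over a level without ever coming close
to it, so estimates for hitting probabilities do not by themselves control the
probability of a crossing. Let $X_1,X_2,\ldots$ be i.i.d.\ real random
variables, $S_0=0$ and $S_n=\sum_{i=1}^nX_i$. As in \cite{SW1}, a crossing of
the level $l$ at time $n$ is the event $\sgn(S_n-l)\neq\sgn(S_{n-1}-l)$, where
$\sgn(0)=0$.

For continuous symmetric steps the changes of sign were studied by Erd\H{o}s
and Hunt \cite{EH}. Siegmund-Schultze and von Weizs\"acker proved that the
probability of a crossing is $O(n^{-1/2})$ whatever the law of the steps
(\cite{SW1}, Theorem 2), and in \cite{SW2} they applied this to transience
questions in higher dimensions. Their proof treats the symmetric case first.
The general case is then reduced to the level $0$, to even times, and finally,
by a symmetrization inequality, to a symmetric walk. Esseen's bound for
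concentration functions is used twice along the way. The symmetrization step
has since been generalized and reproved (\cite{DLL}, \cite{LM}), but we know of
no other route to the crossing estimate.

All of these reductions can be avoided (section 2, Theorem \ref{main}).
Consider the covariance of $\sgn(S_n-l)$ and $\sgn(X_n)$. Unless the walk is
strictly monotone, it dominates a fixed positive multiple of the crossing
probability, because a crossing always has the direction of the step which
causes it. On the other hand it is at most $n^{-1/2}$, because the $n$
independent variables $\sgn(X_i)$ all have the same covariance with
$\sgn(S_n-l)$.

The argument has two close ancestors. Averaging over the index of the step,
followed by a variance bound for the sum of the signs, is used for symmetric
walks in \cite{SW1}, Proposition 1, and the authors trace it to \cite{EH}. The
same two-sided estimate of a covariance also gives the classical bound
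$\sqrt n$ for the total influence of a monotone Boolean function (\cite{GS},
Propositions IV.4 and IV.5; for biased coins see \cite{OD}, section 8.4). What
we add is the observation that centring the signs of the steps makes this method
apply directly to the crossing event, for any level and without symmetry.

The symmetrization inequality is thus no longer needed for crossings. Since it
is of interest in itself, we include a short proof of it as well (section 3,
Theorem \ref{symm}). The two sections are independent, and neither relies on a
result from the works cited.

\section{Level crossings for arbitrary random walks}

Put $m=\E\sgn(X_1)=P(X_1>0)-P(X_1<0)$. Note that $|m|<1$ unless the walk is
a.s.\ strictly monotone.

\begin{Theorem}\label{main}
For every law of the steps and every $l\in\mathbb{R}$,
\[
P(\sgn(S_n-l)\neq\sgn(S_{n-1}-l))=O(n^{-1/2}).
\]
More precisely, if $|m|<1$, then for all $n\ge1$ and all $l$
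\begin{equation}\label{bound}
P(\sgn(S_n-l)\neq\sgn(S_{n-1}-l))\le\sqrt{\frac{1+|m|}{1-|m|}}\cdot\frac{1}{\sqrt n},
\end{equation}
and if $|m|=1$, the probability decays exponentially for each $l$.
\end{Theorem}

\begin{Proof}
1. Let $|m|<1$. The variables $\xi_i=\sgn(X_i)-m$ are independent, with mean
$0$ and variance at most $1-m^2$. Let
\[
D=\sgn(S_n-l)-\sgn(S_{n-1}-l).
\]
If $D\neq0$, then $|D|\ge1$, and $D$ has the sign of $X_n$ because $\sgn$ is
non-decreasing. Hence
$D\xi_n=|D|-mD\ge(1-|m|)\mathbf{1}_{\{D\neq0\}}$, and so
\begin{align}
(1-|m|)\,P(D\neq0)\le\E(D\xi_n)
&=\E\big(\sgn(S_n-l)\,\xi_n\big)\label{indep}\\
&=\E\Big(\sgn(S_n-l)\,\frac{\xi_1+\cdots+\xi_n}{n}\Big)\label{exch}\\
&\le\E\Big|\frac{\xi_1+\cdots+\xi_n}{n}\Big|\le\sqrt{\frac{1-m^2}{n}}.\label{cs}
\end{align}
The equality in (\ref{indep}) holds since $\xi_n$ is centred and independent of
$S_{n-1}$. The one in (\ref{exch}) holds since permuting $X_1,\ldots,X_n$
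changes neither their joint law nor $S_n$. The last step is the Cauchy--Schwarz
inequality. Dividing by $1-|m|$ gives (\ref{bound}).

2. Let $|m|=1$. After reflecting the walk and the level if necessary, $X_1>0$
a.s. A crossing at time $n$ then requires $S_{n-1}\le l$, and by Markov's
inequality
\[
P(S_{n-1}\le l)\le e^{l}\,\big(\E e^{-X_1}\big)^{n-1},
\]
where $\E e^{-X_1}<1$.
\end{Proof}

\textbf{Remark 1}. If $m=0$, in particular for every symmetric walk, the
constant in (\ref{bound}) is $1$. In this case the proof also identifies an
extremal walk. Let $(W_n)$ be the simple symmetric random walk. Given that
exactly $k$ of the first $n$ steps are non-zero, $\xi_1+\cdots+\xi_n$ has the
law of $W_k$, and $\E|W_k|\le\E|W_n|$ by Jensen's inequality. Omitting the last
step in (\ref{cs}) we get
\[
P(\sgn(S_n-l)\neq\sgn(S_{n-1}-l))\le\frac1n\,\E|W_n|.
\]
For $S_n=W_n$ and $l=0$ equality holds, since then $|D|\le1$ and
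$\xi_1+\cdots+\xi_n=S_n$.

\vspace{1ex}
\textbf{Remark 2}. The growth of the constant as $|m|\to1$ is of the right
order. For an integer $k\ge2$ let $X_1$ equal $1-k$ with probability $1/k$ and
$1$ otherwise. The right-hand side of (\ref{bound}) is then $\sqrt{(k-1)/n}$.
The probability of crossing the level $0$ is at least $P(S_n=0)$, and as
$n\to\infty$ through the multiples of $k$, Stirling's formula gives
$P(S_n=0)\sim k/\sqrt{2\pi(k-1)n}$. So for these walks the constant cannot be
improved by more than the factor $\sqrt{2\pi}$.

\section{Symmetrization by a change of weights}

The following is Theorem 1 of \cite{SW1}, where it is also shown that the
factor $2$ is optimal.

\begin{Theorem}\label{symm}
If $X,Y$ are i.i.d.\ real random variables and $c>0$, then
\[
P(|X+Y|\le c)<2P(|X-Y|\le c).
\]
\end{Theorem}

This is a relative of the 123 theorem of Alon and Yuster \cite{AY}. The proofs
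in \cite{SW1} and \cite{DLL} combine a recursive construction of intervals with
a positivity criterion for quadratic forms on measures. Li and Madiman
\cite{LM} obtain the non-strict inequality, in a much more general setting, by
induction over finite configurations and a passage to the limit. We work with
the given law directly and apply the Schur test, with the measure of a ball as
the weight. The bound in the next lemma is a familiar one. Estimates of this
kind give, for instance, the $L^1$-boundedness of averaging operators
\cite{Al}.

\begin{Lemma}\label{weight}
Let $\mu$ be a probability measure on $\mathbb{R}$, let $p(x)=\mu[x-1,x+1]$ and
$\nu(dx)=\mu(dx)/p(x)$. Then $\nu(I)\le1$ for every interval $I$ of length at
most $1$.
\end{Lemma}

\begin{Proof}
The measure $\nu$ is well defined since $p>0$ on the support of $\mu$. If
$\mu(I)=0$, then $\nu(I)=0$. Otherwise use that $p\ge\mu(I)$ on $I$.
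\end{Proof}

\begin{Proof}
(of Theorem \ref{symm}). 1. By scaling assume $c=1$. Let $\mu$ be the law of
$X$ and $J_x=[-x-1,-x+1]$. By the lemma $\nu(J_x)\le2$. Using
$1\le\frac12(t+t^{-1})$ for $t>0$, and then exchanging $X$ and $Y$ in one of
the two terms, we get
\begin{align*}
P(|X+Y|\le1)
&\le\frac12\,\E\Big(\Big(\frac{p(X)}{p(Y)}+\frac{p(Y)}{p(X)}\Big)\mathbf{1}_{\{|X+Y|\le1\}}\Big)\\
&=\E\big(p(X)\,\nu(J_X)\big)\le2\,\E p(X)=2P(|X-Y|\le1).
\end{align*}

2. Suppose that both inequalities are equalities. Then $\mu$-almost every $x$
satisfies
\begin{equation}\label{equal}
p=p(x)\quad\mu\text{-a.e.\ on }J_x\qquad\text{and}\qquad\nu(J_x)=2.
\end{equation}
Choose $\delta>0$ with $\mu\{p>\delta\}>0$, and let $B$ be the set of all $x$
which satisfy (\ref{equal}) and $p(x)>\delta$. Then $B$ is non-empty and
$\nu(B)\le1/\delta$. If $x\in B$, then $\mu$-almost every point of $J_x$ lies
in $B$, so $\nu(B\cap J_x)=2$. The interval $J_x\cap[-|x|,|x|]$ has length at
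most $1$, hence by the lemma
\[
\nu\{y\in B:|y|>|x|\}\ge1\qquad\text{for all }x\in B.
\]
In particular $r=\sup_{x\in B}|x|\le\infty$ is not attained. So these sets
decrease to the empty set along a sequence in $B$ with $|x|\uparrow r$, which
contradicts $\nu(B)<\infty$.
\end{Proof}

\end{document}
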